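\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\cInt}{\overline{\mathrm{Int}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Treeable Group Actions on Factors]{Locally Compact Treeable Group Actions on Factors with a Prescribed Class modulo Approximately Inner Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every continuous homomorphism from a treeable locally compact group, in particular from an amenable one, into $\Aut(M)/\cInt(M)$ lifts to an action when $M$ is a McDuff factor. We also determine the range of the invariant which classifies Rohlin actions of locally compact abelian groups on an arbitrary factor. The lifting theorem fails for $\mathbf{F}_2\times\mathbf{Z}$ and for infinite Kazhdan groups.
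\end{abstract}

\maketitle

\section{Introduction}
A classification of group actions has two parts: one shows that an invariant is complete, and one finds out which values it takes. For an action of a group $G$ on a factor $M$, the basic invariant is the induced homomorphism from $G$ into $\Aut(M)/\cInt(M)$, where $\cInt(M)$ is the group of approximately inner automorphisms. Much is known about the first part. On McDuff factors, this invariant is complete for centrally free actions of $\mathbf{Z}$ by Connes \cite{C1}, and of discrete amenable groups by Ocneanu \cite{O} (see also Masuda \cite{Ma}). On general factors, it is complete for Rohlin flows by Masuda--Tomatsu \cite{MT}, for Rohlin actions of locally compact abelian groups by Shimada \cite{Sh}, and for centrally free actions of amenable groups with a compact open subgroup by Nishihara \cite{N}.

The second part is a lifting problem: does every continuous homomorphism $G\to\Aut(M)/\cInt(M)$ come from an action? For approximately finite dimensional (AFD) factors of type $\mathrm{III}$, the answer is yes. There $\cInt(M)$ is the kernel of the module by Kawahigashi--Sutherland--Takesaki \cite{KST}, and the module has a right inverse by Sutherland--Takesaki \cite{ST}. For $\mathrm{C}^*$-algebras, Barlak--Szab\'o \cite{BS} solved the corresponding problem for finite groups and algebras absorbing a suitable UHF algebra; see \cite[Section 9]{CGSTW} for a discussion of the lifting question in that setting. For a general McDuff factor we know of no earlier answer, even when $G$ is $\mathbf{Z}^2$ or $\mathbf{R}$. The $2$-cohomology vanishing theorems of \cite{MT}, \cite{N}, \cite{O}, \cite{P} and \cite{Sh} do not apply directly. Indeed, a set-theoretic lift is multiplicative only up to approximately inner automorphisms, so there is no unitary $2$-cocycle to start from.

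We solve this problem for all McDuff factors and all amenable locally compact groups. In fact amenability is not needed: it is enough that the group is treeable (Theorem \ref{main}). This covers, for instance, surface groups and $\mathrm{SL}_2(\mathbf{R})$. For factors which are not McDuff, we obtain a lift under a Rohlin type condition. It follows that the classification theorems of \cite{MT} and \cite{Sh} become explicit bijections on every factor, and those of \cite{N} and \cite{O} on every McDuff factor (Corollaries \ref{abelian} and \ref{tdlc}). Some condition on the group is necessary. For example, a countable group with an infinite amenable normal subgroup has the lifting property for all McDuff factors if and only if it is amenable (Corollary \ref{sharp}).

Section \ref{prel} collects what we need about central sequences, treeable actions and the Rohlin property. Section \ref{existence} contains the main theorem, its proof and the two bijections. The proof first solves the lifting problem over the orbits of a treeable action, where no relation has to be checked. It then carries this solution into $M$ along a central sequence, and repeats the procedure until it converges. Examples and counterexamples are given in Section \ref{ex}.

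\section{Preliminary}
\label{prel}

\subsection{Notations}
Throughout, $G$ is a second countable locally compact group and $M$ is a factor with separable predual. We write $R$ for the AFD factor of type $\mathrm{II}_1$, and $\tau$ for the trace of a finite algebra. The factor $M$ is \textit{McDuff} if $M\cong M\otimes R$.

The predual $M_*$ is a bimodule by $(a\psi b)(x)=\psi(bxa)$. For an isomorphism $\alpha$, we put $\alpha(\psi):=\psi\circ\alpha^{-1}$, so that $\Ad u(\psi)=u\psi u^*$. With the topology of pointwise norm convergence on $M_*$, the group $\Aut(M)$ is Polish. Fix a dense sequence $\{\psi_j\}_{j\geq 1}$ in the unit ball of $M_*$. Then
\[ d(\alpha,\beta):=\sum_{j=1}^\infty 2^{-j}\bigl(\|\alpha(\psi_j)-\beta(\psi_j)\|+\|\alpha^{-1}(\psi_j)-\beta^{-1}(\psi_j)\|\bigr) \]
is a complete compatible metric, bounded by $4$. An \textit{action} of $G$ on $M$ is a continuous homomorphism $G\to\Aut(M)$. The closure $\cInt(M)$ of the inner automorphisms is a normal subgroup, and $\cInt(R)=\Aut(R)$. Let
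\[ q\colon \Aut(M)\to Q(M):=\Aut(M)/\cInt(M) \]
be the quotient map onto the Polish group $Q(M)$.

Let $\theta\colon G\to Q(M)$ be a continuous homomorphism. A \textit{Borel lift} of $\theta$ is a Borel map $\sigma\colon G\to\Aut(M)$ with $q\circ\sigma=\theta$. Such a map always exists, because $q$ has a Borel section (Theorem 12.17 of \cite{K}). We say that $\theta$ \textit{lifts to an action} if $\sigma$ can be chosen to be an action.

\subsection{Central Sequences}
A bounded sequence $(x_n)$ in $M$ is \textit{central} if $\|x_n\psi-\psi x_n\|\to0$ for all $\psi\in M_*$. It is \textit{null} if $\|x_n\psi\|+\|\psi x_n\|\to0$ for all $\psi\in M_*$, that is, if it tends to $0$ in the strong* topology. The central sequences form a $\mathrm{C}^*$-algebra in which the null sequences form a closed ideal. We denote the quotient by $M_\infty$. The group $\Aut(M)$ acts on $M_\infty$, and inner automorphisms act trivially. Since $M$ is a factor, $x_n-\varphi(x_n)1\to0$ $\sigma$-weakly for every central sequence $(x_n)$ and every normal state $\varphi$.

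By Theorem 2.2.1 of Connes \cite{C1}, if $M$ is not McDuff, then $M_\infty$ is commutative and $\cInt(M)$ acts trivially on it. In this case $Q(M)$ acts on $M_\infty$.

Taking the limits along a free ultrafilter $\omega$ instead gives the algebra $M_\omega$. Fix a faithful normal state $\varphi$, and put $\|x\|_\varphi^\sharp:=\varphi((x^*x+xx^*)/2)^{1/2}$. For an action $\alpha$, the subalgebra $M_{\omega,\alpha}$ consists of those $(x_n)\in M_\omega$ such that each $\epsilon>0$ admits a neighborhood $U$ of the unit of $G$ with
\[ \Bigl\{n \Bigm| \sup_{g\in U}\|\alpha_g(x_n)-x_n\|_\varphi^\sharp<\epsilon\Bigr\}\in\omega. \]

\subsection{Treeable Actions}
By a \textit{$G$-space} we mean a compact metrizable space $X$ with a continuous action of $G$ and an invariant Borel probability measure $\mu$. Every probability measure preserving action on a standard space has such a model (Theorem 3.2 of \cite{V}). For $f\in C(X)$, we write $(g\cdot f)(x):=f(g^{-1}x)$.

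\begin{defi}
\label{treeable}
A $G$-space $X$ is treeable if there are an invariant conull Borel set $X_0$ on which $G$ acts freely, and a Borel set $Y\subset X_0$, with the following properties.

\textup{(1)} The set $Y$ meets each orbit of $X_0$ in a non-empty countable set.

\textup{(2)} There is an acyclic Borel graph on $Y$ whose connected components are these intersections.

The group $G$ is treeable if it has a treeable $G$-space.
\end{defi}

We refer to Conley--Gaboriau--Marks--Tucker-Drob \cite{CGMT} for this notion. Every $G$ has an essentially free $G$-space (Proposition 1.2 of \cite{AEG}). If $G$ is amenable, then every essentially free $G$-space is treeable, by Connes--Feldman--Weiss \cite{CFW}. Other treeable groups are free products of countable amenable groups \cite{Ga}, finitely generated elementarily free groups, and all closed subgroups of $\mathrm{SL}_2(\mathbf{R})$ or $\mathrm{PSL}_2(\mathbf{R})$ \cite{CGMT}.

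\subsection{The Rohlin Property}
We need a form of the Rohlin property which makes sense before an action has been found.

\begin{defi}
\label{XRohlin}
Let $(X,\mu)$ be a $G$-space. A Borel map $\sigma\colon G\to\Aut(M)$ is $X$-Rohlin if there is a unital *-homomorphism $\rho\colon C(X)\to M_\infty$ such that the following hold for all $f\in C(X)$.

\textup{(1)} We have $\sigma_g(\rho(f))=\rho(g\cdot f)$ for all $g\in G$.

\textup{(2)} The sequences representing $\rho(f)$ converge $\sigma$-weakly to $(\int_X f\,d\mu)1$.
\end{defi}

If $\sigma$ is $X$-Rohlin and $u\colon G\to U(M)$ is Borel, then $g\mapsto\Ad u_g\circ\sigma_g$ is $X$-Rohlin with the same $\rho$.

When $G$ is abelian, an action $\alpha$ has the \textit{Rohlin property} in the sense of \cite{MT} and \cite{Sh} if every $p\in\hat G$ admits a unitary $u\in M_{\omega,\alpha}$ with $\alpha_g(u)=\langle g,p\rangle u$ for all $g\in G$. This can be read off from $M_\infty$.

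\begin{lemm}
\label{sequential}
An action $\alpha$ of an abelian group $G$ has the Rohlin property if and only if every $p\in\hat G$ admits a unitary $u\in M_\infty$ with $\alpha_g(u)=\langle g,p\rangle u$ for all $g\in G$.
\end{lemm}
\begin{proof}
Let $(u_n)$ represent such a unitary of $M_{\omega,\alpha}$. By Lemma 3.3 of \cite{MT}, the convergence $\lim_{n\to\omega}\|\alpha_g(u_n)-\langle g,p\rangle u_n\|_\varphi^\sharp=0$ is uniform on compact subsets of $G$. Since $G$ is $\sigma$-compact and $M_*$ is separable, a subsequence of $(u_n)$ represents a unitary of $M_\infty$ with the required property.

Conversely, let $(u_n)$ represent such a unitary of $M_\infty$. Take a non-negative $k\in C_c(G)$ with integral $1$, and put
\[ v_n:=\int_G k(g)\overline{\langle g,p\rangle}\alpha_g(u_n)\,dg. \]
By dominated convergence, $(v_n-u_n)$ is null. The maps $g\mapsto\alpha_g(v_n)$ are equicontinuous in norm, because translation is continuous on $L^1(G)$. Hence $(v_n)$ defines the required unitary of $M_{\omega,\alpha}$.
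\end{proof}

\section{An Existence Theorem}
\label{existence}
We can now state the main result.

\begin{theo}
\label{main}
Let $G$ be a second countable locally compact group, $M$ a factor with separable predual and $\theta\colon G\to \Aut(M)/\cInt(M)$ a continuous homomorphism. Then $\theta$ lifts to an action of $G$ on $M$ in each of the following cases.

\textup{(1)} The factor $M$ is McDuff and $G$ is treeable, for example amenable.

\textup{(2)} For some treeable $G$-space $X$, the homomorphism $\theta$ has an $X$-Rohlin Borel lift.
\end{theo}

We prove case (2) in Subsections \ref{trees}--\ref{improve}, and reduce case (1) to it in Subsection \ref{mcduff}. In these subsections we fix $\theta$, a treeable $G$-space $(X,\mu)$, and a probability measure $\nu$ on $G$ equivalent to the Haar measure.

\subsection{Cocycles along Trees}
\label{trees}
Our first task is to attach an exact cocycle over $X$ to any Borel lift. This is the usual construction of a cocycle from its values on the edges of a treeing.

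Take $X_0$ and $Y$ as in Definition \ref{treeable}. Since the action on $X_0$ is free, its orbit equivalence relation is Borel, and the element $\ell(y,x)\in G$ with $\ell(y,x)x=y$ is a Borel function on this relation. By the Lusin--Novikov theorem, there is a Borel map $r\colon X_0\to Y$ with $r(x)\in Gx$. Add to the graph on $Y$ an edge from $x$ to $r(x)$ for every $x\in X_0\setminus Y$. We obtain an acyclic Borel graph on $X_0$ whose connected components are the orbits. Fix a Borel linear order on $X$.

For $(g,x)\in G\times X_0$, let $x=x_0,x_1,\dots,x_k=gx$ be the unique path without backtracking from $x$ to $gx$. It is a Borel function of $(g,x)$, being given by the inverse of a Borel bijection. Put
\[ (g_i,\epsilon_i):=\begin{cases}(\ell(x_i,x_{i-1}),1)&\text{if }x_{i-1}<x_i,\\ (\ell(x_{i-1},x_i),-1)&\text{if }x_{i-1}>x_i.\end{cases} \]
Then
\begin{equation}
\label{word}
g=g_k^{\epsilon_k}\cdots g_1^{\epsilon_1}.
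\end{equation}
For a Borel lift $\sigma$ of $\theta$, define
\[ c^\sigma(g,x):=\sigma_{g_k}^{\epsilon_k}\circ\cdots\circ\sigma_{g_1}^{\epsilon_1}. \]
Note that the word (\ref{word}) depends on $(g,x)$, but not on $\sigma$.

\begin{lemm}
\label{cocycle}
The map $c^\sigma\colon G\times X_0\to\Aut(M)$ is Borel. For all $g,h\in G$ and $x\in X_0$, we have
\[ q(c^\sigma(g,x))=\theta(g),\qquad c^\sigma(gh,x)=c^\sigma(g,hx)\circ c^\sigma(h,x). \]
\end{lemm}
\begin{proof}
The map is Borel by construction, and the first equality follows from (\ref{word}). Since the graph is acyclic, the path from $x$ to $ghx$ is obtained from the concatenation of the paths from $x$ to $hx$ and from $hx$ to $ghx$ by removing backtracking. The two directions of an edge contribute mutually inverse automorphisms. This gives the second equality.
\end{proof}

For Borel lifts $\sigma$ and $\sigma'$ of $\theta$, put
\begin{align*}
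D(\sigma,\sigma')&:=\int_G d(\sigma_g,\sigma'_g)\,d\nu(g),\\
\delta(\sigma)&:=\int_G\int_X d(c^\sigma(g,x),\sigma_g)\,d\mu(x)\,d\nu(g).
\end{align*}
If $\sigma$ is an action, then $\delta(\sigma)=0$. We use $\delta(\sigma)$ to measure how far $\sigma$ is from being an action.

\subsection{The Averaging Technique}
The second task is to carry fields of automorphisms over $X$ into $M$. For Rohlin actions, this is done by an equivariant embedding of $M\otimes L^\infty(X)$ into an ultraproduct, with $X$ a compact group (Lemma 5.2 of \cite{MT}, Lemma 5 of \cite{Sh}). We use a version for preduals and ordinary sequences. Consider the Banach spaces
\[ V:=L^1(X,\mu;M_*),\qquad W:=\ell^\infty(M_*)/c_0(M_*). \]
The norm of $(\phi_n)\in W$ is $\limsup_n\|\phi_n\|$. Both spaces contain $M_*$, as the constant functions and the constant sequences respectively. A Borel map $X\to\Aut(M)$ acts pointwise on $V$, and a sequence of automorphisms acts termwise on $W$. All these operators are surjective isometries. We write $\odot$ for the algebraic tensor product.

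\begin{lemm}
\label{averaging}
Let $\sigma$ be $X$-Rohlin, and define $(S_g\Psi)(x):=\sigma_g(\Psi(g^{-1}x))$ for $\Psi\in V$. Then there is a linear contraction $J\colon V\to W$ with the following properties.

\textup{(1)} We have $J\psi=\psi$ for $\psi\in M_*$.

\textup{(2)} We have $J\circ S_g=\sigma_g\circ J$ for $g\in G$.

\textup{(3)} For every self-adjoint $a\in C(X)\odot M$, there is a sequence $(u_n(a))_n$ of unitaries of $M$ such that $J\circ\Ad e^{ia}=(\Ad u_n(a))_n\circ J$.
\end{lemm}
\begin{proof}
Let $\rho$ be as in Definition \ref{XRohlin}. For $f\in C(X)$, choose a sequence $(\rho_n(f))$ representing $\rho(f)$, self-adjoint if $f$ is real. The element
\[ J(f\otimes\psi):=(\rho_n(f)\psi)_n\in W \]
does not depend on this choice and is bilinear in $(f,\psi)$. Hence $J$ is defined on the dense subspace $C(X)\odot M_*$, and (1) holds. Since $\rho(f)$ has a representing sequence bounded by $\|f\|_\infty$, we have
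\begin{equation}
\label{crude}
\|J(f\otimes\psi)\|\leq\|f\|_\infty\|\psi\|.
\end{equation}
Below, $\approx$ means that the difference tends to $0$ in norm as $n\to\infty$.

We check that $J$ is contractive. Let $f\geq0$ and put $y_n:=\rho_n(f^{1/2})$. Then $\rho_n(f)\psi\approx y_n^2\psi\approx y_n\psi y_n$. In the standard representation, write $\psi=\langle\,\cdot\,\xi,\eta\rangle$ with $\|\xi\|\|\eta\|=\|\psi\|$. Then $\|y_n\psi y_n\|\leq\|y_n\xi\|\|y_n\eta\|$, and $y_n^2\to\int f\,d\mu$ $\sigma$-weakly. Hence
\begin{equation}
\label{positive}
\|J(f\otimes\psi)\|\leq\|\psi\|\int_X f\,d\mu\qquad(f\geq0).
\end{equation}
Now let $\Psi=\sum_k f_k\otimes\phi_k\in C(X)\odot M_*$. Take a finite continuous partition of unity $\{e_i\}$ on $X$ and points $x_i$ in the support of $e_i$, and put
\[ \Psi':=\sum_i e_i\otimes\Psi(x_i)=\sum_k\Bigl(\sum_i f_k(x_i)e_i\Bigr)\otimes\phi_k. \]
By (\ref{positive}), we have $\|J\Psi'\|\leq\sum_i\|\Psi(x_i)\|\int e_i\,d\mu$. As the diameters of the supports tend to $0$, the right hand side tends to $\|\Psi\|_V$, while $\|J\Psi-J\Psi'\|\to0$ by (\ref{crude}). Thus $\|J\Psi\|\leq\|\Psi\|_V$, and $J$ extends to $V$.

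Property (2) follows from $\sigma_g(\rho_n(f)\psi)\approx\rho_n(g\cdot f)\sigma_g(\psi)$.

For (3), let $f,f'\in C(X)$, $m\in M$ and $\psi\in M_*$. By centrality and multiplicativity,
\begin{gather*}
\rho_n(f)\rho_n(f')\psi\approx\rho_n(ff')\psi,\qquad \rho_n(f')\psi\rho_n(f)\approx\rho_n(f'f)\psi,\\
m\rho_n(f')\psi\approx m\psi\rho_n(f')\approx\rho_n(f')m\psi.
\end{gather*}
Hence $J$ intertwines the left and right multiplications by $f$ on $V$ with those by $(\rho_n(f))$ on $W$. It also commutes with the left and right multiplications by $m$. Write $a=\sum_k f_k\otimes m_k$ with $f_k$ real and $m_k$ self-adjoint, and put
\[ \tilde a_n:=\frac12\sum_k\bigl(\rho_n(f_k)m_k+m_k\rho_n(f_k)\bigr). \]
This is a bounded sequence of self-adjoint elements, and $J$ intertwines the left and right multiplications by $a$ with those by $(\tilde a_n)$. By the exponential series, (3) holds with $u_n(a):=\exp(i\tilde a_n)$.
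\end{proof}

The next lemma says that the fields in (3) are sufficiently many. Let $\mathcal G$ be the space of Borel maps $X\to\cInt(M)$, up to null sets, with the separable metric $\bar d(b,b'):=\int_X d(b(x),b'(x))\,d\mu(x)$. By dominated convergence, if $\bar d(b_m,b)\to0$, then $b_m\to b$ strongly as operators on $V$.

\begin{lemm}
\label{dense}
There is a sequence $\{a_j\}$ of self-adjoint elements of $C(X)\odot M$ such that $\{\Ad e^{ia_j}\}$ is dense in $\mathcal G$.
\end{lemm}
\begin{proof}
The maps which take finitely many values, all of them inner, are dense in $\mathcal G$. Let $b$ be such a map. There are a finite Borel partition $\{E_k\}$ of $X$ and self-adjoint elements $m_k\in M$ with $b=\Ad e^{im_k}$ on $E_k$. Choose compact sets $K_k\subset E_k$ whose union has measure close to $1$. Choose real $f_k\in C(X)$ equal to $1$ on $K_k$ and to $0$ on $K_l$ for $l\neq k$. For $a:=\sum_k f_k\otimes m_k$, the map $\Ad e^{ia}$ agrees with $b$ on $\bigcup_kK_k$. So the maps $\Ad e^{ia}$ are dense, and the lemma follows from the separability of $\mathcal G$.
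\end{proof}

\subsection{Improving a Lift}
\label{improve}
The following proposition is the heart of the proof. It makes $\delta$ as small as we like, at a cost controlled by its present value.

\begin{prop}
\label{step}
Let $\sigma$ be an $X$-Rohlin Borel lift of $\theta$ and let $\epsilon>0$. Then there is a Borel map $u\colon G\to U(M)$ such that $\sigma'_g:=\Ad u_g\circ\sigma_g$ satisfies
\[ \delta(\sigma')<\epsilon,\qquad D(\sigma,\sigma')<\delta(\sigma)+\epsilon. \]
\end{prop}
\begin{proof}
Put $c:=c^\sigma$, and define surjective isometries of $V$ by
\[ (C_g\Psi)(x):=c(g,g^{-1}x)\bigl(\Psi(g^{-1}x)\bigr). \]
By Lemma \ref{cocycle}, we have $C_gC_h=C_{gh}$ for all $g,h\in G$, and $C_g=b_gS_g$, where
\[ b_g(x):=c(g,g^{-1}x)\circ\sigma_g^{-1}\in\cInt(M). \]
Take $\{a_j\}$ as in Lemma \ref{dense}. For $m\in\mathbf N$ and $g\in G$, let $j(m,g)$ be the least $j$ with $\bar d(\Ad e^{ia_j},b_g)<1/m$. This is a Borel function of $g$ by Fubini's theorem. With the notation of Lemma \ref{averaging}, put
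\[ B^m_g:=\Ad(\exp(ia_{j(m,g)}))\circ S_g,\qquad \sigma^{m,n}_g:=\Ad u_n(a_{j(m,g)})\circ\sigma_g. \]
Each $\sigma^{m,n}$ is a perturbation of $\sigma$ by a Borel unitary map. We will take $\sigma'=\sigma^{m,n}$ for suitable $m$ and $n$.

For every $g\in G$, we have $B_g^m\to C_g$ strongly as $m\to\infty$. Since all these operators are surjective isometries, their inverses and finite products converge strongly as well. By Lemma \ref{averaging}, we have $J\circ B^m_g=(\sigma^{m,n}_g)_n\circ J$. Consequently
\begin{equation}
\label{intertwine}
J\circ(B^m_g)^{\pm1}=\bigl((\sigma^{m,n}_g)^{\pm1}\bigr)_n\circ J.
\end{equation}

We first estimate $\delta(\sigma^{m,n})$. Fix $(g,x)\in G\times X_0$, with the word (\ref{word}), and $\psi\in M_*$. Since $J$ is a contraction fixing $\psi$, the equality (\ref{intertwine}) gives
\[ \limsup_n\bigl\|c^{\sigma^{m,n}}(g,x)(\psi)-\sigma^{m,n}_g(\psi)\bigr\|\leq\bigl\|(B^m_{g_k})^{\epsilon_k}\cdots(B^m_{g_1})^{\epsilon_1}\psi-B^m_g\psi\bigr\|_V. \]
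As $m\to\infty$, the right hand side tends to $\|C_{g_k}^{\epsilon_k}\cdots C_{g_1}^{\epsilon_1}\psi-C_g\psi\|_V=0$. The same argument applies to the inverses. Therefore
\[ \lim_m\limsup_n d\bigl(c^{\sigma^{m,n}}(g,x),\sigma^{m,n}_g\bigr)=0 \]
for every $(g,x)\in G\times X_0$. Since $d$ is bounded, Fatou's lemma yields
\begin{equation}
\label{first}
\lim_m\limsup_n\delta(\sigma^{m,n})=0.
\end{equation}

Next we estimate $D(\sigma,\sigma^{m,n})$. For $g\in G$ and $\psi\in M_*$, the equality (\ref{intertwine}) gives
\[ \limsup_n\bigl\|(\sigma^{m,n}_g)^{\pm1}(\psi)-\sigma_g^{\pm1}(\psi)\bigr\|\leq\bigl\|(B_g^m)^{\pm1}\psi-\sigma_g^{\pm1}(\psi)\bigr\|_V. \]
As $m\to\infty$, the right hand side tends to
\[ \bigl\|C_g^{\pm1}\psi-\sigma_g^{\pm1}(\psi)\bigr\|_V=\int_X\bigl\|c(g,x)^{\pm1}(\psi)-\sigma_g^{\pm1}(\psi)\bigr\|\,d\mu(x), \]
where we used the invariance of $\mu$. Summing over $\psi=\psi_j$ with the weights $2^{-j}$ and integrating over $g$, we obtain from Fatou's lemma
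\begin{equation}
\label{second}
\limsup_m\limsup_nD(\sigma,\sigma^{m,n})\leq\delta(\sigma).
\end{equation}
By (\ref{first}) and (\ref{second}), it suffices to choose first $m$ and then $n$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case \textup{(2)}]
Let $\sigma^0$ be an $X$-Rohlin Borel lift of $\theta$. Inner perturbations of it are again $X$-Rohlin Borel lifts. Hence we can apply Proposition \ref{step} repeatedly, and we obtain Borel lifts $\sigma^k$, $k\geq1$, with
\[ \delta(\sigma^k)<2^{-k},\qquad D(\sigma^{k-1},\sigma^k)<\delta(\sigma^{k-1})+2^{-k}. \]
Both sequences are summable. Since $d$ is complete, there is a Borel map $\beta\colon G\to\Aut(M)$ such that $\sigma^k_g\to\beta_g$ for almost every $g$, and $c^{\sigma^k}(g,x)\to\beta_g$ for almost every $(g,x)$. By continuity of $q$, we have $q(\beta_g)=\theta(g)$ for almost every $g$.

Under each of the three maps sending $(g,h,x)$ to $(gh,x)$, $(g,hx)$ and $(h,x)$, the preimage of a null set is null. So we may pass to the limit in the cocycle identity of Lemma \ref{cocycle}. It follows that $\beta_{gh}=\beta_g\circ\beta_h$ for almost every $(g,h)$.

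The rest is standard. The set of those $g$ for which $h\mapsto\beta_{gh}\circ\beta_h^{-1}$ is almost everywhere constant is a conull subgroup, hence is all of $G$. Denote the constant by $\alpha_g$. Then $\alpha$ is a homomorphism which agrees with $\beta$ almost everywhere. Being measurable, it is continuous. The homomorphisms $q\circ\alpha$ and $\theta$ agree almost everywhere, hence everywhere.
\end{proof}

\subsection{McDuff Factors}
\label{mcduff}
It remains to produce an $X$-Rohlin lift when $M$ is McDuff. We tensor with a model action, and the following lemma shows that this does not change $\theta$.

\begin{lemm}
\label{absorb}
Let $M$ be McDuff. Then there is an isomorphism $\kappa\colon M\to M\otimes R$ such that $q(\kappa^{-1}\circ(\sigma\otimes\gamma)\circ\kappa)=q(\sigma)$ for all $\sigma\in\Aut(M)$ and $\gamma\in\Aut(R)$.
\end{lemm}
\begin{proof}
Write $M=M_0\otimes R$ and $R=\bigotimes_{i=1}^\infty M_2(\mathbf C)$. Choose isomorphisms $k_n\colon R\to R\otimes R$ with $k_n(x)=x\otimes1$ for $x$ in the first $n$ tensor factors, and put $\kappa_n:=\id_{M_0}\otimes k_n$. Let $\psi=\phi\otimes x\tau$, where $\phi\in(M_0)_*$ and $x$ lies in finitely many tensor factors. Then $\kappa_n(\psi)=\psi\otimes\tau$ for large $n$. By density, $\kappa_n(\psi)\to\psi\otimes\tau$ for all $\psi\in M_*$.

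Put $\beta_n:=\kappa_n^{-1}\circ(\sigma\otimes\gamma)\circ\kappa_n$. Since $\gamma(\tau)=\tau$, we have
\[ \|\beta_n(\psi)-\sigma(\psi)\|=\|(\sigma\otimes\gamma)(\kappa_n(\psi))-\kappa_n(\sigma(\psi))\|\to0. \]
Thus $\beta_n\to\sigma$. On the other hand, $\beta_n$ is the conjugate of $\beta_1$ by $\kappa_n^{-1}\circ\kappa_1$, which belongs to $\id_{M_0}\otimes\Aut(R)\subset\cInt(M)$. Hence $q(\beta_1)=q(\beta_n)\to q(\sigma)$, and we may take $\kappa:=\kappa_1$.
\end{proof}

\begin{lemm}
\label{model}
Suppose that $G$ is non-trivial. Then there is an action $\gamma$ of $G$ on $R$ such that $\sigma\otimes\gamma$ is $X$-Rohlin for every Borel map $\sigma\colon G\to\Aut(M)$. If $\sigma$ is an action, then $G$ acts faithfully on $(M\otimes R)_{\omega,\sigma\otimes\gamma}$.
\end{lemm}
\begin{proof}
The measure $\mu$ is not a point mass, so the Bernoulli shift on $(X,\mu)^{\mathbf Z}$ is free and ergodic. Hence $R_0:=L^\infty(X^{\mathbf Z})\rtimes\mathbf Z$ is isomorphic to $R$. The diagonal action of $G$ on $X^{\mathbf Z}$ commutes with the shift and extends to $R_0$. The coordinate at $0$ gives an equivariant unital *-homomorphism $\iota\colon C(X)\to R_0$ with $\tau(\iota(f))=\int f\,d\mu$.

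Let $\gamma$ be the product action on $\bigotimes_{n=1}^\infty R_0\cong R$, and let $\iota_n$ be the copy of $\iota$ in the $n$-th factor. The sequences $(1\otimes\iota_n(f))_n$ are central in $M\otimes R$, converge $\sigma$-weakly to $\int f\,d\mu$, and satisfy
\[ (\sigma_g\otimes\gamma_g)(1\otimes\iota_n(f))=1\otimes\iota_n(g\cdot f). \]
This proves the first assertion. If $\sigma$ is an action, these sequences lie in $(M\otimes R)_{\omega,\sigma\otimes\gamma}$, because $g\mapsto g\cdot f$ is norm continuous. The second assertion follows since $G$ acts faithfully on $L^2(X,\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case \textup{(1)}]
We may assume that $G$ is non-trivial. Take any Borel lift $\sigma$ of $\theta$. By Lemmas \ref{absorb} and \ref{model}, the map $g\mapsto\kappa^{-1}\circ(\sigma_g\otimes\gamma_g)\circ\kappa$ is an $X$-Rohlin Borel lift of $\theta$. Hence case (2) applies.
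\end{proof}

\subsection{The Range of the Invariant}
Two actions $\alpha$ and $\beta$ on $M$ are \textit{strongly cocycle conjugate} if a cocycle perturbation of $\alpha$ is conjugate to $\beta$ by an element of $\cInt(M)$. This implies $q\circ\alpha=q\circ\beta$. The converse holds in the following two situations.

(a) The group $G$ is abelian, and $\alpha$ and $\beta$ have the Rohlin property (Theorem 2 of \cite{Sh}; for $G=\mathbf R$ it is due to \cite{MT}).

(b) The group $G$ is amenable with a compact open subgroup, and $\alpha$ and $\beta$ are centrally free, which means that $G$ acts faithfully on $M_{\omega,\alpha}$ and $M_{\omega,\beta}$ (Theorem B of \cite{N}; for discrete groups and McDuff factors, see \cite{Ma}, \cite{O}).

Theorem \ref{main} supplies the matching existence statements.

\begin{coro}
\label{abelian}
Let $G$ be abelian. The map $\alpha\mapsto q\circ\alpha$ induces a bijection from the strong cocycle conjugacy classes of Rohlin actions of $G$ on $M$ onto the following set.

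\textup{(1)} If $M$ is McDuff, the set of all continuous homomorphisms $\theta\colon G\to Q(M)$.

\textup{(2)} If $M$ is not McDuff, the set of those continuous homomorphisms $\theta$ for which every $p\in\hat G$ admits a unitary $u\in M_\infty$ with $\theta(g)(u)=\langle g,p\rangle u$ for all $g\in G$.
\end{coro}
\begin{proof}
The map is injective by (a).

(1) Let $\alpha$ be an action lifting $\theta$. There is a Rohlin action $\gamma'$ of $G$ on $R$ (Section 4 of \cite{Sh}). Then $\kappa^{-1}\circ(\alpha\otimes\gamma')\circ\kappa$ has the Rohlin property by Lemma \ref{sequential}, and it lifts $\theta$ by Lemma \ref{absorb}.

(2) Any automorphism in the class $\theta(g)$ acts on $M_\infty$ as $\theta(g)$ does. So by Lemma \ref{sequential}, an action lifting $\theta$ has the Rohlin property exactly when $\theta$ satisfies the stated condition. We have to show that such a $\theta$ lifts to an action.

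Take a dense sequence $\{p_j\}$ in $\hat G$ and corresponding unitaries $u_j\in M_\infty$. Let $G$ act on $X:=\mathbf T^{\mathbf N}$ by $g(z_j)_j:=(\overline{\langle g,p_j\rangle}z_j)_j$. This action is free. Since $M_\infty$ is commutative, there is a unital *-homomorphism $\rho\colon C(X)\to M_\infty$ sending the $j$-th coordinate function to $u_j$. It satisfies condition (1) of Definition \ref{XRohlin} for every Borel lift $\sigma$ of $\theta$.

Let $(\rho_n(f))$ represent $\rho(f)$. Since $C(X)$ is separable, after passing to a subsequence of the indices we may assume that $\varphi(\rho_n(f))$ converges for all $f\in C(X)$. The limit is $\int f\,d\mu$ for a probability measure $\mu$ on $X$, and $\rho_n(f)\to\int f\,d\mu$ $\sigma$-weakly. Applying $\sigma_g$ to this convergence, we see that $\mu$ is invariant. Thus $\sigma$ is $X$-Rohlin. Since $G$ is amenable, the $G$-space $(X,\mu)$ is treeable, and Theorem \ref{main} (2) applies.
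\end{proof}

\begin{coro}
\label{tdlc}
Let $G$ be amenable with a compact open subgroup, and let $M$ be McDuff. Then $\alpha\mapsto q\circ\alpha$ induces a bijection from the strong cocycle conjugacy classes of centrally free actions of $G$ on $M$ onto the set of all continuous homomorphisms $G\to Q(M)$.
\end{coro}
\begin{proof}
The map is injective by (b). We may assume that $G$ is non-trivial. If an action $\alpha$ lifts $\theta$, then $\kappa^{-1}\circ(\alpha\otimes\gamma)\circ\kappa$ is a centrally free lift by Lemmas \ref{absorb} and \ref{model}.
\end{proof}

\section{Examples}
\label{ex}
We begin with a typical situation to which Theorem \ref{main} applies.

\begin{exam}
Let $G$ be a countable treeable group. For each $n$, let $N_n$ be a factor of type $\mathrm{II}_1$ and let $\sigma^n\colon G\to\Aut(N_n)$ be multiplicative modulo inner automorphisms. Then $M:=\bigotimes_{n=1}^\infty N_n$ has an action $\alpha$ with $q(\alpha_g)=q(\bigotimes_n\sigma^n_g)$ for all $g\in G$, whatever the obstructions of the $\sigma^n$ are.
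\end{exam}
\begin{proof}
The factor $M$ is McDuff, and an infinite tensor product of inner automorphisms is approximately inner. Hence $g\mapsto q(\bigotimes_n\sigma^n_g)$ is a homomorphism.
\end{proof}

The hypothesis on $M$ in Theorem \ref{main} (1) cannot be dropped, because of the obstruction introduced by Connes \cite{C3}.

\begin{exam}
There is a homomorphism $\mathbf Z/2\mathbf Z\to Q(L(\mathbf F_3))$ which does not lift to an action.
\end{exam}
\begin{proof}
Let $u$, $x$, $y$ be the canonical generators. Define an automorphism by $\sigma(u)=-u$, $\sigma(x)=y$ and $\sigma(y)=uxu^*$. Then $\sigma^2=\Ad u$. Since $L(\mathbf F_3)$ is full, every automorphism in the class of $\sigma$ has the form $\sigma'=\Ad v\circ\sigma$. We have $(\sigma')^2=\Ad u'$ with $u':=v\sigma(v)u$, and $\sigma'(u')=-u'$. Hence $u'$ is not a scalar, and $(\sigma')^2\neq\id$.
\end{proof}

Neither can the hypothesis on $G$ be dropped. We use the cocycle actions of Connes--Jones \cite{CJ}. Popa showed that they cannot be perturbed to actions unless the group satisfies the conclusions below (Theorem 0.2 of \cite{P}). We adapt this argument so as to allow approximately inner perturbations after tensoring with $R$.

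\begin{prop}
\label{obstruction}
Let $G$ be a countable group and $M:=L(\mathbf F_\infty)\otimes R$. Suppose that every homomorphism $G\to Q(M)$ lifts to an action. Then $G$ has the Haagerup property, and every infinite amenable subgroup of $G$ has an amenable normalizer.
\end{prop}
\begin{proof}
Let $F$ be the free group on generators $f_1,f_2,\dots$, and let $\pi\colon F\to G$ be a surjection which kills infinitely many of them, including $f_1$ and $f_2$. Then $N:=L(\ker\pi)$ is isomorphic to $L(\mathbf F_\infty)$, and we identify $M$ with $N\otimes R$. The following claim is a form of the spectral gap argument of Connes \cite{C2}.

\textbf{Claim}. Every $\beta\in\cInt(M)$ is of the form $\Ad v\circ(\id_N\otimes\beta_0)$.

\textit{Proof of Claim}. The non-amenable group $\langle f_1,f_2\rangle$ acts on $F\setminus\{e\}$ by conjugation with cyclic stabilizers. Hence there is $C>0$ such that
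\[ \|x-(\tau\otimes\id)(x)\|_2\leq C\max_{i=1,2}\|[x,\lambda(f_i)]\|_2\qquad(x\in M). \]
Write $\beta=\lim_k\Ad u_k$ with $\|\Ad u_k(\lambda(f_i))-\beta(\lambda(f_i))\|_2\leq2^{-k}$ for $i=1,2$. Then $u_k^*u_{k+1}$ lies within $2^{1-k}C$ of its expectation onto $R$. By polar decomposition, it lies within $3\cdot2^{1-k}C$ of a unitary $r_k\in R$. So the unitaries $u_kr_{k-1}^*\cdots r_1^*$ converge in $\|\cdot\|_2$ to a unitary $v$, and $\Ad v=\beta$ on $N$. The automorphism $\Ad v^*\circ\beta$ fixes $N$ pointwise and preserves $N'\cap M=R$. This proves the claim.

Choose a section $s\colon G\to F$ with $s_e=e$. Put $\sigma_g:=\Ad\lambda(s_g)|_N$ and $u(g,h):=\lambda(s_gs_hs_{gh}^{-1})$. Then $(\sigma,u)$ is a cocycle action on $N$, so $g\mapsto q(\sigma_g\otimes\id)$ is a homomorphism. Let $\alpha$ be an action lifting it. By the claim,
\[ \alpha_g=\Ad v_g\circ(\sigma_g\otimes\beta_g) \]
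for some $v_g\in U(M)$ and $\beta_g\in\Aut(R)$, with $v_e=1$ and $\beta_e=\id$. Thus $\sigma\otimes\beta$ is a cocycle action with $2$-cocycle $U(g,h):=v_g^*\alpha_g(v_h^*)v_{gh}$. On $N$ we have $\Ad U(g,h)=\Ad u(g,h)$. Hence $U(g,h)=u(g,h)\otimes c(g,h)$ for unitaries $c(g,h)\in R$, and $(\beta,c)$ is a cocycle action on $R$.

Let $P:=R\rtimes_{\beta,c}G$, with its canonical trace and canonical unitaries $z_g$. Put
\[ w_g:=v_g(\lambda(s_g)\otimes z_g)\in L(F)\otimes P. \]
Then $w_gw_h=\alpha_g(v_h)v_gU(g,h)(\lambda(s_{gh})\otimes z_{gh})=w_{gh}$. Moreover, the Fourier expansion of $w_g$ has the form
\begin{equation}
\label{graded}
w_g=\sum_{f\in\pi^{-1}(g)}\lambda(f)\otimes w_{g,f},\qquad\sum_f\|w_{g,f}\|_2^2=1.
\end{equation}

Let $|\cdot|$ be the word length on $F$ in which $f_j$ has length $j$. It has finite balls, and $e^{-t|\cdot|}$ is positive definite for $t>0$, as $|\cdot|$ is a distance in a tree (see \cite{H}). Let $\Phi_t$ be the associated completely positive multiplier on $L(F)\otimes P$. The function
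\[ g\mapsto\tau(\Phi_t(w_g)w_g^*)=\sum_{f\in\pi^{-1}(g)}e^{-t|f|}\|w_{g,f}\|_2^2 \]
is positive definite. Indeed, it is a coefficient of the representation $\xi\mapsto w_g\xi w_g^*$ on the bimodule of $\Phi_t$. It vanishes at infinity, and it tends to $1$ pointwise as $t\to0$. So $G$ has the Haagerup property.

Now let $H$ be an infinite amenable subgroup of $G$, with normalizer $G_0$. The algebra $A:=\{w_h\mid h\in H\}''$ is amenable. By (\ref{graded}), for $f,f'\in F$ we have $(\tau\otimes\id)(\lambda(f)w_h\lambda(f'))=0$ for all but at most one $h$. Hence no corner of $A$ embeds into $P$ inside $L(F)\otimes P$, in the sense of Popa's intertwining.

We use Theorem 1.6 of Popa--Vaes \cite{PV}, for the trivial action of $F$ on $P$. It says that the normalizer of such an amenable subalgebra $A$ generates an algebra which is amenable relative to $P$. In particular, there is a state $\Omega$ on $B(\ell^2(F))\otimes P$ which is invariant under $\Ad w_g$ for all $g\in G_0$. For $E\subset G$, let $p_E$ be the projection onto $\ell^2(\pi^{-1}(E))$. Since $p_E$ commutes with $N$, we have $w_g(p_E\otimes1)w_g^*=p_{gE}\otimes1$. Hence $E\mapsto\Omega(p_E\otimes1)$ is a $G_0$-invariant mean on $G$. As $G_0$ acts freely on $G$, it is amenable.
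\end{proof}

In particular, lifting fails for $\mathbf F_2\times\mathbf Z$ and for every infinite group with property (T). For the following two classes of groups, we obtain a complete answer.

\begin{coro}
\label{sharp}
Say that a countable group $G$ has the lifting property if every homomorphism $G\to Q(M)$ lifts to an action, for every McDuff factor $M$.

\textup{(1)} A countable group with an infinite amenable normal subgroup has the lifting property if and only if it is amenable.

\textup{(2)} A right-angled Artin group has the lifting property if and only if it is a free product of free abelian groups.
\end{coro}
\begin{proof}
The ``if'' parts follow from Theorem \ref{main}, and the ``only if'' part of (1) from Proposition \ref{obstruction}. For (2), suppose that the defining graph is not a disjoint union of complete graphs. Then it contains an induced path with three vertices. Hence the group contains $\mathbf F_2\times\mathbf Z$, and Proposition \ref{obstruction} applies.
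\end{proof}

Two questions are not settled here. We do not know the exact class of groups with the lifting property. Also, the counterexamples of Proposition \ref{obstruction} are of type $\mathrm{II}_1$, and we do not know whether a homomorphism from a non-treeable countable group into $Q(M)$ can fail to lift when $M$ is a properly infinite McDuff factor.

\end{document}
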